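\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\psido}{$\Psi$DO}
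\newcommand{\psidos}{$\Psi$DOs}

\begin{document}

\title{Complex Powers on Noncommutative Tori via a Bounded Local Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Ponge proved that the complex powers of an elliptic pseudodifferential operator on a noncommutative torus form a holomorphic family of classical pseudodifferential operators. We give a short proof of this theorem in its full generality. Near each frequency, the rescaled operator is replaced by a bounded operator that is close in norm to the principal symbol. The powers of this bounded operator give the complete symbol of the complex powers, and Taylor's formula gives its asymptotic expansion. The proof uses no parametric calculus, no composition formula and no asymptotic summation. It also yields the results of Lee and Ponge on vertical strips, logarithms and sectorial projections.
\end{abstract}

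\maketitle

\section{Introduction}

Connes~\cite{Co80} and Baaj~\cite{Ba} attached to each noncommutative torus $\T^n_\theta$ a calculus of pseudodifferential operators (\psidos); a detailed treatment is given in~\cite{HLP1,HLP2}. In~\cite{LP2}, Lee and Ponge extended to this calculus Seeley's theorem~\cite{Se} on complex powers of elliptic operators. Their proof has three layers: a calculus of \psidos\ with parameter, the theorem that the resolvent belongs to this calculus (both from~\cite{LP1}), and a calculus of holomorphic families.

This paper gives a direct proof that needs none of the three. Theorems~\ref{thm:A}--\ref{thm:D} below are due to Lee and Ponge, and Theorem~\ref{thm:A} is their main result. Our contribution is the proof.

\subsection*{Novelty of the proof}
Let $P$ be elliptic of order $w>0$, with symbol $\rho$ and principal symbol $\rho_w$. Let $U^k$, $k\in\Z^n$, be the Fourier basis. For large $k$, write $k=h^{-1}\omega$ with $|\omega|=1$. Conjugating $P$ by right multiplication by $U^k$ gives the operator with symbol $l\mapsto\rho(k+l)$. We rescale this operator and truncate the displacement $l$. The result is the operator $T(h,\omega)$ with symbol
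\[
 l\longmapsto h^w\rho\big(h^{-1}(\omega+\kappa(hl))\big),
\]
where $\kappa$ is a small smooth map equal to the identity near $0$. This \emph{local model} is bounded and close in norm to $\rho_w(\omega)$. Its complex powers are therefore given, for all $z\in\C$ at once, by a Cauchy integral over a fixed compact contour. We prove that
\begin{equation}\label{eq:main}
 P^z(U^k)=|k|^{wz}\,\big(T(h,\omega)^z\,1\big)\,U^k+O(|k|^{-\infty}),
\end{equation}
and that $T(h,\omega)^z\,1$ is smooth up to $h=0$. The classical expansion of the symbol of $P^z$ is then a Taylor expansion in $h$.

The other proofs known to us build their approximations one order at a time. Seeley's method~\cite{Se,Sh} does so for the resolvent; see~\cite{MXZ} for operator-valued symbols and~\cite{Hi,Va} for semiclassical treatments. Guillemin's method~\cite{Gu,Bu,ALNV} does so for the group of powers of a positive operator. Here a single Neumann series gives a parametrix that is accurate to all orders. We use no result of~\cite{LP1,LP2}. Nor do we use the composition formula or the elliptic theory of the ordinary calculus. The price is that the argument relies on the Fourier basis, so we make no claim about general manifolds.

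Several ingredients are borrowed. Testing an operator on plane waves goes back to H\"ormander~\cite{Ho}. The closest earlier work is that of Sukochev--Zanin~\cite{SZ}. They conjugate the resolvent of a Laplace--Beltrami operator on $\T^n_\theta$ by $U^k$, apply it to $1$, and expand the result by iterating the resolvent identity. Viewing classical symbols as smooth functions of $(h,\omega)$ is standard (see Melrose~\cite{Me}). The splitting of the resolvent into a part whose contour can be closed and an $O(|\lambda|^{-2})$ remainder follows Seeley, in the form used by Bilyj--Schrohe--Seiler~\cite{BSS}. The truncation is a frequency-side version of the classical freezing of coefficients. We have not found formula~\eqref{eq:main} in the literature.

\subsection*{Complex powers of elliptic \psidos}
Throughout the paper, $P$ is an elliptic classical \psido\ of order $w>0$ with symbol $\rho\sim\sum_{j\geq0}\rho_{w-j}$. It acts on $L_2=L_2(\T^n_\theta)$ with the Sobolev space $W^w$ as its domain. Definitions are recalled in Section~\ref{sec:background}. Put $L_\phi=\{\arg\lambda=\phi\}$ and
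\[
 \Theta(P)=\C^*\setminus\bigcup_{\xi\neq0}\Sp\rho_w(\xi).
\]
Let $\check\Theta(P)$ be the union of the rays in $\Theta(P)$ that do not meet $\Sp P$, and fix $L_\phi\subseteq\check\Theta(P)$. The complex powers are
\[
 P_\phi^z=\frac{i}{2\pi}\int_\Gamma\lambda^z_\phi(P-\lambda)^{-1}d\lambda\quad(\Re z<0),
 \qquad P^z_\phi=P^mP_\phi^{z-m}\quad(m\in\mathbb{N}_0,\ m>\Re z).
\]
Here $\lambda_\phi^z$ is defined using arguments between $\phi-2\pi$ and $\phi$. The contour $\Gamma$ comes in along $L_\phi$, goes clockwise around a small circle centered at $0$, and leaves along $L_{\phi-2\pi}$.

Let $\Pi_0$ be the Riesz projection of $P$ at $0$. The partial inverse $P^{-m}$ vanishes on $\ran\Pi_0$ and inverts $P^m$ on $\ker\Pi_0$. For $\xi\neq0$ and $\lambda\notin\Sp\rho_w(\xi)$, Seeley's symbols are defined by
\begin{equation}\label{eq:seeley}
 \sigma_{-w}=(\rho_w-\lambda)^{-1},\qquad
 \sigma_{-w-j}=-(\rho_w-\lambda)^{-1}\sum_{\substack{i+m+|\alpha|=j\\ m<j}}\frac1{\alpha!}\,
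 \partial_\xi^\alpha\rho_{w-i}\;\delta^\alpha\sigma_{-w-m}.
\end{equation}
They are holomorphic in $\lambda$, and $\sigma_{-w-j}(t\xi;t^w\lambda)=t^{-w-j}\sigma_{-w-j}(\xi;\lambda)$ for $t>0$. We need them only to identify the terms of an expansion that is obtained independently.

\begin{theoremalph}\label{thm:A}
\leavevmode
\begin{enumerate}
\item The operators $P_\phi^z$, $z\in\C$, form a holomorphic family of \psidos\ of order $wz$.
\item The homogeneous symbol of degree $wz-j$ of $P^z_\phi$ is $\frac{i}{2\pi}\int_{\gamma_\xi}\lambda_\phi^z\sigma_{-w-j}(\xi;\lambda)d\lambda$, where $\gamma_\xi$ is a positively oriented contour around $\Sp\rho_w(\xi)$ in $\C^*\setminus L_\phi$. The principal symbol is $\rho_w(\xi)^z_\phi$.
\item $P_\phi^{z_1}P_\phi^{z_2}=P_\phi^{z_1+z_2}$ for all $z_1,z_2\in\C$. Moreover, $P_\phi^{-m}=P^{-m}$ for integers $m\geq1$, and $P_\phi^m=(1-\Pi_0)P^m$ for integers $m\geq0$.
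\end{enumerate}
\end{theoremalph}

When $\phi=\pi$ we write $P^z=P^z_\pi$. We then let $\alpha_0$ be the infimum of those $\alpha\in(0,\pi)$ for which $\check\Theta(P)$ contains the sector $\{\alpha\leq\arg\lambda\leq2\pi-\alpha\}$. The Schatten and weak Schatten classes are denoted by $\sL_p$ and $\sL_{p,\infty}$.

\begin{theoremalph}\label{thm:B}
Let $\alpha\in(\alpha_0,\pi)$ and $s\in\R$.
\begin{enumerate}
\item $e^{\pm i\alpha z}P^z$ is a $\Hol_\infty$-family of \psidos\ on $\{\pm\Im z>0\}$.
\item Let $\Sigma$ be a closed vertical strip, and put $t=\max_\Sigma\Re z$. On $\Sigma$ we have $P^z=O(e^{\alpha|\Im z|})$ in $\sL(W^{s+wt},W^s)$, and also in $\sL_{n/(w|t|),\infty}$ if $t<0$.
\item Let $0<\eta<\pi/2-\alpha_0$. Let $\Sigma$ be a closed vertical strip or half-strip avoiding $0,-1,-2,\dots$, and put $t=\min_\Sigma\Re z$. On $\Sigma$ we have $\Gamma(z)P^{-z}=O(e^{-\eta|\Im z|})$ in $\sL(W^s,W^{s+wt})$. The same bound holds in $\sL_{n/(wt),\infty}$ if $t>0$. If $t>n/w$, it holds in $\sL_1$, and hence for $\Gamma(z)\Tr P^{-z}$.
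\end{enumerate}
\end{theoremalph}

\subsection*{Logarithms of elliptic \psidos}
Put $\log_\phi P=\frac{d}{dz}P_\phi^z\big|_{z=0}$. Let $\log\Delta$ be the operator that multiplies $U^k$ by $2\log|k|$ for $k\neq0$ and annihilates $1$.

\begin{theoremalph}\label{thm:C}
The operator $\log_\phi P-\frac w2\log\Delta$ is a classical \psido\ of order $0$. Its principal symbol is $\log_\phi\rho_w(\xi/|\xi|)$. For $j\geq1$, its symbol of degree $-j$ is $\frac{i}{2\pi}\int_{\gamma_\xi}\log_\phi(\lambda)\,\sigma_{-w-j}(\xi;\lambda)d\lambda$.
\end{theoremalph}

\subsection*{Sectorial projections}
Let $L_{\phi'}\subseteq\check\Theta(P)$ with $\phi<\phi'\leq\phi+2\pi$, and put $S=\{\phi<\arg\lambda<\phi'\}$. Define
\[
 \Pi_{\phi,\phi'}(P)=\frac{i}{2\pi}\int_{\Gamma'}\lambda^{-1}P(P-\lambda)^{-1}d\lambda,
\]
where $\Gamma'$ is the positively oriented boundary of $S\cap\{|\lambda|>r\}$ and $r>0$ is small.

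\begin{theoremalph}\label{thm:D}
\leavevmode
\begin{enumerate}
\item $\Pi_{\phi,\phi'}(P)$ is an idempotent classical \psido\ of order $0$. Its symbol of degree $-j$ is $\frac{i}{2\pi}\int\sigma_{-w-j}(\xi;\lambda)d\lambda$, taken around $S\cap\Sp\rho_w(\xi)$. Its principal symbol is thus the Riesz projection of $\rho_w(\xi)$ for this part of the spectrum.
\item $\Pi_{\phi,\phi'}(P)$ is smoothing if and only if $S\subseteq\Theta(P)$.
\item For all $z\in\C$,
\[
 P_\phi^z-P_{\phi'}^z=(1-e^{2i\pi z})\Pi_{\phi,\phi'}(P)P_\phi^z,\qquad
 \log_{\phi'}P-\log_\phi P=2i\pi\,\Pi_{\phi,\phi'}(P).
\]
\end{enumerate}
\end{theoremalph}

\subsection*{Organization of the paper}
Section~\ref{sec:background} gives the definitions and three matrix estimates. Section~\ref{sec:model} constructs the local model, and Section~\ref{sec:resolvent} compares its resolvent with that of $P$. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:powers}. Theorems~\ref{thm:C} and~\ref{thm:D} are deduced in Sections~\ref{sec:log} and~\ref{sec:sectorial}.

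\section{Pseudodifferential Operators on Noncommutative Tori}\label{sec:background}
This section fixes the notation and lists the few facts on $\T^n_\theta$ that we take from the literature. We write $\brak{x}=1+|x|$. The letter $C$ denotes constants that may depend on the indices $s,N,\beta,\dots$ of an estimate, but not on its variables.

\subsection{Symbols and operators}
The $C^*$-algebra $C(\T^n_\theta)$ is generated by unitaries $U^k$, $k\in\Z^n$, such that $U^0=1$ and $U^kU^l$ is a unimodular multiple of $U^{k+l}$. They form an orthonormal basis of $L_2$. We norm the Sobolev space $W^s=W^s_2(\T^n_\theta)$ so that the vectors $\brak{k}^{-s}U^k$ form an orthonormal basis. The smooth algebra $\sA=C^\infty(\T^n_\theta)$ consists of the series $u=\sum u_kU^k$ for which all the norms
\[
 |u|_s=\sum_k\brak{k}^s|u_k|,\qquad s\geq0,
\]
are finite. These norms are submultiplicative, and $|u|_s\leq C\|u\|_{W^{s+n}}\leq C|u|_{s+n}$. The derivations act by $\delta^\alpha U^k=k^\alpha U^k$.

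We use two facts about $\sA$ (see~\cite{Co81} and~\cite[\S2]{HLP2}). First, the norms $|\cdot|_s$ define its usual Fr\'echet topology. Second, an element of $\sA$ that is invertible in $C(\T^n_\theta)$ is invertible in $\sA$, and inversion is continuous in $\sA$.

For a map $a:\Z^n\to\sA$ of polynomial growth in each norm, and for a continuous operator $A$ on $\sA$, put
\[
 \Op(a)u=\sum_l u_l\,a(l)U^l,\qquad A[l]=A(U^l)(U^l)^{-1}.
\]
Thus $A=\Op(A[\,\cdot\,])$. We call $A[\,\cdot\,]$ the \emph{lattice symbol} of $A$.

A \emph{classical symbol} of order $m\in\C$ is a map $q\in C^\infty(\R^n;\sA)$ for which there are smooth maps $q_j:\R^n\setminus0\to\sA$, homogeneous of degree $m-j$, such that for all $s,N,\beta$
\begin{equation}\label{eq:classical}
 \Big|\partial_\xi^\beta\Big(q-\sum_{j<N}q_j\Big)(\xi)\Big|_s\leq C|\xi|^{\Re m-N-|\beta|},\qquad|\xi|\geq1.
\end{equation}
The associated \psido\ is $\Op(q|_{\Z^n})$, which we abbreviate to $\Op(q)$. This agrees with the definition by oscillating integrals. The operator determines the $q_j$, and it is smoothing exactly when they all vanish~\cite{HLP1,HLP2}. It is elliptic when $q_0(\xi)$ is invertible for all $\xi\neq0$.

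\begin{definition}[\cite{LP2}]\label{def:hol}
Let $z\mapsto q(z)$ be a holomorphic map from an open set $\Omega\subseteq\C$ to $C^\infty(\R^n;\sA)$. The operators $\Op(q(z))$ form a \emph{holomorphic family of order $wz$} if $q(z)$ satisfies~\eqref{eq:classical} with $m=wz$, uniformly on compact subsets of $\Omega$. They form a \emph{$\Hol_\infty$-family} if, in addition, on every closed vertical half-strip in $\Omega$ the estimates~\eqref{eq:classical} are uniform and $q(z)$ is bounded in $C^\infty(\R^n;\sA)$.
\end{definition}

Since $U^lU^k$ is a multiple of $U^{l+k}$, we have $P(uU^k)=(P_ku)U^k$, where $P_k=\Op(\rho(k+\cdot\,))$. Hence, for every continuous operator $A$ on $\sA$,
\begin{equation}\label{eq:shift}
 (PA)[k]=P_k\big(A[k]\big).
\end{equation}

\subsection{Matrix estimates}
If $A(U^l)=\sum_kA_{kl}U^k$, then $|A[l]|_s=\sum_k\brak{k-l}^s|A_{kl}|$. Put
\[
 \|A\|_s=\sup_l|A[l]|_s=\sup_l\sum_k\brak{k-l}^s|A_{kl}|.
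\]
Let $\sB$ be the Fr\'echet space of operators for which these norms are finite for all $s\geq0$. It is an algebra, with $\|AB\|_s\leq\|A\|_s\|B\|_s$. We identify $u\in\sA$ with left multiplication by $u$, so that $\|u\|_s=|u|_s$.

\begin{lemma}\label{lem:matrix}
\leavevmode
\begin{enumerate}
\item If $s,m\geq0$ and $|A[l]|_s\leq c\brak{l}^m$ for all $l$, then $|Au|_s\leq c|u|_{s+m}$.
\item If $s,m\in\R$ and $|A[l]|_{|s|+n+1}\leq c\brak{l}^m$ for all $l$, then $A$ maps $W^{s+m}$ to $W^s$ with norm at most $Cc$.
\item If $V\in\sB$ and $\|V\|_0\leq\frac12$, then $1+V$ is invertible in $\sB$, and $\|(1+V)^{-1}\|_s\leq1+C\|V\|_s$ for every $s\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the triangle inequality. For (2), the matrix of $A:W^{s+m}\to W^s$ in the orthonormal bases satisfies
\[
 \brak{k}^s|A_{kl}|\brak{l}^{-s-m}\leq\brak{k-l}^{|s|}|A_{kl}|\brak{l}^{-m}\leq c\brak{k-l}^{-n-1},
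\]
so Young's inequality applies. For (3), insert the inequality $\brak{l_1+\dots+l_j}^s\leq j^s\sum_i\brak{l_i}^s$ into the matrix product $V^j$. This gives $\|V^j\|_s\leq j^{s+1}\|V\|_0^{j-1}\|V\|_s$, so the Neumann series converges in every norm.
\end{proof}

\begin{remark}
In part (3), smallness in one norm gives invertibility in all of them. This is a standard device for matrices with off-diagonal decay; compare~\cite{Br,GK}.
\end{remark}

\section{The Local Model}\label{sec:model}
In this section we construct $T(h,\omega)$, invert it, and compare it with $P_k$.

The set $K=\bigcup_{|\omega|=1}\Sp\rho_w(\omega)$ is a non-empty compact subset of $\C^*$. The cone $\Theta(P)$ is the complement in $\C^*$ of the rays through $K$, so it is open. Choose $0<c_1<c_2$ with $K\subseteq\{c_1<|\mu|<c_2\}$. Fix a cone $\Theta'\subseteq\Theta(P)$ that is closed in $\C^*$, and put
\[
 \Lambda=\Theta'\cup\{|\mu|\leq c_1\},\qquad Z=\Lambda\cup\{|\mu|\geq c_2\}.
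\]
The set $Z$ is closed and disjoint from $K$. Therefore
\begin{equation}\label{eq:principal}
 |(\rho_w(\omega)-\mu)^{-1}|_s\leq C\brak{\mu}^{-1},\qquad|\omega|=1,\quad\mu\in Z.
\end{equation}
For large $\mu$ this follows from the Neumann series, and for bounded $\mu$ from compactness and the continuity of inversion.

\begin{lemma}\label{lem:F}
The map $F(h,\eta)=h^w\rho(\eta/h)$ extends to a smooth $\sA$-valued map on $\{0\leq h\leq\frac12,\ \frac12\leq|\eta|\leq\frac32\}$. Its Taylor series at $h=0$ is $\sum_jh^j\rho_{w-j}(\eta)$.
\end{lemma}

\begin{proof}
Put $r_N=\rho-\sum_{j<N}\rho_{w-j}$. Then $F(h,\eta)-\sum_{j<N}h^j\rho_{w-j}(\eta)=h^wr_N(\eta/h)$. By~\eqref{eq:classical}, the derivative $\partial_h^i\partial_\eta^\beta$ of the right-hand side is $O(h^{N-i})$ in every norm. As $N$ is arbitrary, the lemma follows.
\end{proof}

Fix a smooth function $\chi:\R^n\to[0,1]$ that is supported in the open unit ball and equals $1$ for $|\xi|\leq\frac12$. For $0<\epsilon\leq\frac12$, put $\kappa(\xi)=\chi(\xi/\epsilon)\xi$. Then $|\kappa|\leq\epsilon$, and $\kappa(\xi)=\xi$ for $|\xi|\leq\epsilon/2$.

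\begin{definition}
For $x=(h,\omega)$ in $X=[0,\epsilon]\times\mathbb{S}^{n-1}$, the \emph{local model} $T(x)\in\sB$ is the operator with lattice symbol
\[
 T(x)[l]=F\big(h,\omega+\kappa(hl)\big).
\]
\end{definition}

\begin{proposition}\label{prop:model}
Suppose that $\epsilon$ is small enough.
\begin{enumerate}
\item For $(x,\mu)\in X\times Z$, the inverse $G(x,\mu)=(T(x)-\mu)^{-1}$ exists in $\sB$, and $\|G(x,\mu)\|_s\leq C\brak{\mu}^{-1}$ for every $s\geq0$.
\item The $\sA$-valued map $g(x,\mu)=G(x,\mu)1$ is smooth in $x\in X$. Each of its $x$-derivatives is bounded on $X\times Z$ and continuous in $\mu$.
\item The Taylor series of $g(h,\omega,\mu)$ at $h=0$ is $\sum_jh^j\sigma_{-w-j}(\omega;\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{lem:F} and the mean value inequality, $\|T(x)-\rho_w(\omega)\|_s\leq C\epsilon$, with $C$ independent of $\epsilon$. Write
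\[
 T(x)-\mu=(\rho_w(\omega)-\mu)(1+V),\qquad V=(\rho_w(\omega)-\mu)^{-1}\big(T(x)-\rho_w(\omega)\big).
\]
By~\eqref{eq:principal} we have $\|V\|_s\leq C\epsilon$. Fix $\epsilon$ so that $\|V\|_0\leq\frac12$, and apply Lemma~\ref{lem:matrix}(3).

(2) We work in local coordinates on $X$. The chain rule gives $|\partial_x^\nu T(x)[l]|_s\leq C\brak{l}^{|\nu|}$ for all $\nu$. Hence the series defining $T(x)u$ can be differentiated termwise, and
\begin{equation}\label{eq:dT}
 |(\partial_x^\nu T)(x)u|_s\leq C|u|_{s+|\nu|}.
\end{equation}
Fix $\mu$ and drop it from the notation. For any map $v:X\to\sA$ we have
\[
 G(x)v(x)-G(y)v(y)=G(x)\Big(v(x)-v(y)-\big(T(x)-T(y)\big)G(y)v(y)\Big).
\]
The operators $G(x)$ are equicontinuous on $\sA$ by (1). So the identity shows first that $Gv$ is continuous when $v$ is. It then shows that, when $v$ is $C^1$,
\[
 \partial(Gv)=G\big(\partial v-(\partial T)Gv\big).
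\]
By~\eqref{eq:dT} and induction on $m$, the map $Gv$ is $C^m$ whenever $v$ is. Thus $g$ is smooth, and each of its derivatives is a finite sum of terms $\pm G(\partial^{\nu_1}T)G\cdots(\partial^{\nu_p}T)G1$. These are bounded by (1) and~\eqref{eq:dT}, and they are continuous in $\mu$ by the resolvent identity.

(3) For fixed $l$ and small $h$ we have $T(h,\omega)U^l=F(h,\omega+hl)U^l$. So, by Lemma~\ref{lem:F}, the Taylor series of $T$ at $h=0$ is
\[
 \sum_{i,\alpha}\frac{h^{i+|\alpha|}}{\alpha!}\,\partial_\xi^\alpha\rho_{w-i}(\omega)\,\delta^\alpha .
\]
Comparing Taylor coefficients in $(T-\mu)g=1$ gives the recursion~\eqref{eq:seeley}.
\end{proof}

On the completion of $\sA$ for any norm $|\cdot|_s$, the operator $T(x)$ is bounded and $G(x,\mu)$ is its resolvent. In particular, $G(x,\mu)$ is holomorphic in $\mu$ near $Z$ on each of these Banach spaces.

We now undo the rescaling. Fix $\mu_0\in K$, and for $k\in\Z^n$ put
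\[
 M_k=\begin{cases}|k|^w\,T\big(|k|^{-1},k/|k|\big)&\text{if }|k|\geq\epsilon^{-1},\\ \mu_0&\text{if }|k|<\epsilon^{-1}.\end{cases}
\]
The set $\Lambda$ is stable under multiplication by $|k|^{-w}\leq1$. Hence Proposition~\ref{prop:model}(1) gives
\begin{equation}\label{eq:Mk}
 \|(M_k-\lambda)^{-1}\|_s\leq C\big(\brak{k}^w+|\lambda|\big)^{-1},\qquad k\in\Z^n,\quad\lambda\in\Lambda.
\end{equation}

\begin{lemma}\label{lem:local}
For all $s,N\geq0$, we have $|(P_k-M_k)u|_s\leq C\brak{k}^{-N}|u|_{s+w+N}$.
\end{lemma}

\begin{proof}
If $|k|\geq\epsilon^{-1}$ and $|l|\leq\epsilon|k|/2$, then $M_k[l]=\rho(k+l)=P_k[l]$. For all other pairs $(k,l)$ we have $\brak{k}\leq C\brak{l}$, so $P_k[l]$ and $M_k[l]$ are both $O(\brak{l}^w)$ in every norm. In either case $|(P_k-M_k)[l]|_s\leq C\brak{k}^{-N}\brak{l}^{w+N}$. Now apply Lemma~\ref{lem:matrix}(1).
\end{proof}

\section{The Resolvent}\label{sec:resolvent}
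In this section we show that the local models give the resolvent $R(\lambda)=(P-\lambda)^{-1}$ up to a smoothing error of size $O(|\lambda|^{-2})$. For $\lambda\in\Lambda$, let $B(\lambda)$ be the operator with lattice symbol
\[
 B(\lambda)[k]=(M_k-\lambda)^{-1}1 .
\]

\begin{proposition}\label{prop:resolvent}
Assume that $\Theta'$ contains a ray of $\check\Theta(P)$. Then $P$ has compact resolvent, and $\Lambda\cap\Sp P$ is finite. Moreover, for $\lambda$ in any closed set $Y\subseteq\Lambda\setminus\Sp P$ and for all $s,N\geq0$,
\begin{gather}
 \|R(\lambda)\|_{\sL(W^s)}\leq C\brak{\lambda}^{-1},\label{eq:R1}\\
 \big|R(\lambda)[k]-B(\lambda)[k]\big|_s\leq C\brak{k}^{-N}\brak{\lambda}^{-2}.\label{eq:R2}
\end{gather}
\end{proposition}

\begin{proof}
By~\eqref{eq:shift} we have $(P-\lambda)B(\lambda)=1+E(\lambda)$, where $E(\lambda)[k]=(P_k-M_k)(M_k-\lambda)^{-1}1$. Lemma~\ref{lem:local} and~\eqref{eq:Mk} give
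\begin{equation}\label{eq:E}
 |E(\lambda)[k]|_s\leq C\brak{k}^{-N}\brak{\lambda}^{-1}.
\end{equation}
For large $\lambda\in\Lambda$, Lemma~\ref{lem:matrix}(3) therefore shows that $(1+E(\lambda))^{-1}$ exists and stays bounded in $\sB$. Then $B(\lambda)(1+E(\lambda))^{-1}$ is a right inverse of $P-\lambda$. By~\eqref{eq:Mk} and Lemma~\ref{lem:matrix}(2), it maps each $W^s$ continuously to $W^{s+w}$, and its norm on $W^s$ is $O(\brak{\lambda}^{-1})$.

By hypothesis, $P-\lambda:W^w\to L_2$ is invertible for some $\lambda$. The inclusion $W^w\subseteq L_2$ is compact. So $P$ has compact resolvent, its spectrum is discrete, and $P-\lambda$ is Fredholm of index $0$ for all $\lambda$. The right inverse above is therefore the inverse. This shows that $\Lambda\cap\Sp P$ is finite, and it proves~\eqref{eq:R1} for large $\lambda$.

Fix one such large $\lambda_0$, and put $R_0=R(\lambda_0)$. For $\lambda\notin\Sp P$, the resolvent identity gives
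\[
 R(\lambda)=\sum_{j<m}(\lambda-\lambda_0)^jR_0^{j+1}+(\lambda-\lambda_0)^mR_0^mR(\lambda).
\]
Since $R_0$ gains $w$ derivatives, taking $mw\geq s$ shows that $R(\lambda)$ is holomorphic off $\Sp P$ with values in $\sL(W^s)$. This proves~\eqref{eq:R1} on the bounded part of $Y$.

Finally, $R(\lambda)-B(\lambda)=-R(\lambda)E(\lambda)$, and~\eqref{eq:R1} gives $|R(\lambda)u|_s\leq C\brak{\lambda}^{-1}|u|_{s+n}$. Apply this to $u=E(\lambda)[k]\,U^k$. Multiplying by $U^k$ or its inverse costs only a power of $\brak{k}$, so~\eqref{eq:R2} follows from~\eqref{eq:E}.
\end{proof}

Taking for $\Theta'$ a thin closed sector around a ray of $\check\Theta(P)$, we see that $\check\Theta(P)$ is open.

\section{Complex Powers of Elliptic \psidos}\label{sec:powers}
In this section we study the part of $P^z$ that lies in a sector. This single family covers both the complex powers and the sectorial projections.

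\subsection{Powers in a sector}
Call a pair $(\psi,\psi')$ \emph{admissible} if $\psi<\psi'\leq\psi+2\pi$ and the rays $L_\psi$, $L_{\psi'}$ lie in $\check\Theta(P)$. Choose $r\in(0,c_1)$ so that $P$ has no eigenvalue in $\{0<|\lambda|\leq r\}$. Let $\Gamma_{\psi,\psi'}$ be the positively oriented boundary of $\{te^{i\eta};\ t>r,\ \psi<\eta<\psi'\}$. On this region and its boundary, put $\lambda^z=t^ze^{i\eta z}$. When $\psi'=\psi+2\pi$, the two edges count as distinct. Define
\begin{equation}\label{eq:def}
 P^z_{\psi,\psi'}=\frac{i}{2\pi}\int_{\Gamma_{\psi,\psi'}}\lambda^zR(\lambda)\,d\lambda,\qquad\Re z<0.
\end{equation}
By~\eqref{eq:R1}, the integral converges and is holomorphic in $\sL(W^s)$ for every $s\geq0$, and hence in $\sL(\sA)$. By Cauchy's theorem it does not depend on $r$. For the same reason, it does not change when $L_\psi$ or $L_{\psi'}$ is rotated within $\check\Theta(P)$.

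We have $PR(\lambda)=1+\lambda R(\lambda)$, and $\int_{\Gamma_{\psi,\psi'}}\lambda^{z-1}d\lambda=0$ for $\Re z<0$. Thus
\begin{equation}\label{eq:step}
 P^z_{\psi,\psi'}=P\,P^{z-1}_{\psi,\psi'}.
\end{equation}
This relation extends $P^z_{\psi,\psi'}$ to an entire family in $\sL(\sA)$ that commutes with $P$. By definition,
\[
 P_\phi^z=P^z_{\phi-2\pi,\phi},\qquad\Pi_{\phi,\phi'}(P)=P^0_{\phi,\phi'}.
\]
The next lemma is the classical computation of~\cite{Se} (see also~\cite[\S10]{Sh} and~\cite{Po}).

\begin{lemma}\label{lem:product}
Let $(\psi_1,\psi_1')$ and $(\psi_2,\psi_2')$ be admissible, with $[\psi_1,\psi_1']\subseteq[\psi_2,\psi_2']$. Then $P^{z_1}_{\psi_1,\psi_1'}P^{z_2}_{\psi_2,\psi_2'}=P^{z_1+z_2}_{\psi_1,\psi_1'}$ for all $z_1,z_2\in\C$.
\end{lemma}

\begin{proof}
By~\eqref{eq:step} we may assume that $\Re z_1<0$ and $\Re z_2<0$. Move the first contour $\Gamma_1$ slightly, so that it lies strictly inside the region bounded by the second contour $\Gamma_2$. Then $|\lambda-\mu|\geq c(|\lambda|+|\mu|)$ on $\Gamma_1\times\Gamma_2$ for some $c>0$. By the resolvent identity, the product equals
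\[
 \Big(\frac{i}{2\pi}\Big)^2\int_{\Gamma_1}\int_{\Gamma_2}\lambda^{z_1}\mu^{z_2}\,\frac{R(\lambda)-R(\mu)}{\lambda-\mu}\,d\mu\,d\lambda,
\]
and both terms are absolutely integrable. By Cauchy's formula, $\frac{i}{2\pi}\int_{\Gamma_2}\mu^{z_2}(\lambda-\mu)^{-1}d\mu=\lambda^{z_2}$ and $\int_{\Gamma_1}\lambda^{z_1}(\lambda-\mu)^{-1}d\lambda=0$. The lemma follows.
\end{proof}

\subsection{The symbol}
Fix an admissible pair $(\psi,\psi')$. Put $\vartheta=\max(|\psi|,|\psi'|)$, and use Sections~\ref{sec:model} and~\ref{sec:resolvent} with $\Theta'=L_\psi\cup L_{\psi'}$. Let $\gamma$ be the positively oriented boundary of $\{te^{i\eta};\ c_1<t<c_2,\ \psi<\eta<\psi'\}$. It is a compact contour in $Z$. For $z\in\C$ and $\xi\neq0$, put
\begin{equation}\label{eq:qj}
 q_j(z)(\xi)=\frac{i}{2\pi}\int_{|\xi|^w\gamma}\lambda^z\sigma_{-w-j}(\xi;\lambda)\,d\lambda .
\end{equation}

\begin{theorem}\label{thm:symbol}
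There is an entire family $q(z)$ in $C^\infty(\R^n;\sA)$ such that $P^z_{\psi,\psi'}=\Op(q(z))$. For $z$ in any closed vertical strip $\Sigma$, and for all $s,N,\beta$, it satisfies
\begin{align}
 |\partial_\xi^\beta q(z)(\xi)|_s&\leq C\brak{z}^{|\beta|}e^{\vartheta|\Im z|}\brak{\xi}^{w\Re z-|\beta|},&&\xi\in\R^n,\label{eq:q1}\\
 \Big|\partial_\xi^\beta\Big(q(z)-\sum_{j<N}q_j(z)\Big)(\xi)\Big|_s&\leq C\brak{z}^{|\beta|}e^{\vartheta|\Im z|}|\xi|^{w\Re z-N-|\beta|},&&|\xi|\geq1.\label{eq:q2}
\end{align}
\end{theorem}

\begin{proof}
\emph{Step 1: powers of the model.} For $z\in\C$, $x\in X$ and $|\xi|\geq\epsilon^{-1}$, put
\[
 a(z;x)=\frac{i}{2\pi}\int_\gamma\mu^zg(x,\mu)\,d\mu,\qquad
 f_z(\xi)=|\xi|^{wz}\,a\big(z;|\xi|^{-1},\xi/|\xi|\big).
\]
When $\psi'=\psi+2\pi$, the element $a(z;x)$ is the term $T(x)^z1$ in~\eqref{eq:main}. By Proposition~\ref{prop:model}(2), the map $a$ is entire in $z$ and smooth in $x$. Each of its $x$-derivatives is $O(e^{\vartheta|\Im z|})$ in $\sA$, uniformly on $\Sigma\times X$. Taylor's formula gives
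\[
 a(z;h,\omega)=\sum_{j<N}h^ja_j(z;\omega)+h^Nb_N(z;h,\omega),
\]
where $a_j$ and $b_N$ have the same properties as $a$. By Proposition~\ref{prop:model}(3) and the substitution $\lambda=|\xi|^w\mu$, we have $|\xi|^{wz-j}a_j(z;\xi/|\xi|)=q_j(z)(\xi)$. Thus
\[
 f_z(\xi)-\sum_{j<N}q_j(z)(\xi)=|\xi|^{wz-N}b_N\big(z;|\xi|^{-1},\xi/|\xi|\big).
\]
Each $\xi$-derivative of such an expression lowers the power of $|\xi|$ by one. It also applies to $b_N$ a first-order differential operator on $X$ whose coefficients are smooth and affine in $z$. Hence $f_z$ satisfies~\eqref{eq:q2} for $|\xi|\geq\epsilon^{-1}$.

\emph{Step 2: comparison on the lattice.} For $|k|\geq\epsilon^{-1}$, put $d_z(k)=P^z_{\psi,\psi'}[k]-f_z(k)$. We claim that, for all $s$ and $N$,
\begin{equation}\label{eq:d}
 |d_z(k)|_s\leq C\brak{k}^{-N}e^{\vartheta|\Im z|},\qquad z\in\Sigma.
\end{equation}
Suppose first that $\Sigma\subseteq\{\Re z<0\}$. Put $h=|k|^{-1}$ and $x=(h,hk)$, so that $B(\lambda)[k]=h^wg(x,h^w\lambda)$. Then
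\[
 \frac{i}{2\pi}\int_{\Gamma_{\psi,\psi'}}\lambda^zB(\lambda)[k]\,d\lambda
 =h^{-wz}\,\frac{i}{2\pi}\int_{h^w\Gamma_{\psi,\psi'}}\mu^zg(x,\mu)\,d\mu=f_z(k).
\]
The last equality is Cauchy's theorem: the regions between $h^w\Gamma_{\psi,\psi'}$ and $\gamma$ lie in $Z$, where $g$ is holomorphic and $O(\brak{\mu}^{-1})$. It follows that
\[
 d_z(k)=\frac{i}{2\pi}\int_{\Gamma_{\psi,\psi'}}\lambda^z\big(R(\lambda)[k]-B(\lambda)[k]\big)d\lambda .
\]
Since $|\lambda^z|\leq Ce^{\vartheta|\Im z|}$ on the contour, \eqref{eq:d} follows from~\eqref{eq:R2}.

Next, $Tg=1+\mu g$ and $\int_\gamma\mu^{z-1}d\mu=0$, so $f_z(k)=M_kf_{z-1}(k)$ for all $z\in\C$. Together with~\eqref{eq:shift} and~\eqref{eq:step}, this gives
\[
 d_z(k)=P_kd_{z-1}(k)+(P_k-M_k)f_{z-1}(k).
\]
We have $|P_ku|_s\leq C\brak{k}^w|u|_{s+w}$ by Lemma~\ref{lem:matrix}(1), and $|f_{z-1}(k)|_s\leq C|k|^{w(\Re z-1)}e^{\vartheta|\Im z|}$ by Step~1. Lemma~\ref{lem:local} then shows that~\eqref{eq:d} for the strip $\Sigma-1$ implies~\eqref{eq:d} for $\Sigma$. So~\eqref{eq:d} holds on every closed vertical strip.

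\emph{Step 3: the exact symbol.} Put $\tilde f_z(\xi)=(1-\chi(\epsilon\xi/4))f_z(\xi)$, extended by $0$ near the origin, and
\begin{equation}\label{eq:q}
 q(z)(\xi)=\tilde f_z(\xi)+\sum_{k\in\Z^n}\chi(\xi-k)\big(P^z_{\psi,\psi'}[k]-\tilde f_z(k)\big).
\end{equation}
The sum is locally finite, so $q(z)$ is entire in $C^\infty(\R^n;\sA)$. We have $q(z)(k)=P^z_{\psi,\psi'}[k]$ for all $k$, so $\Op(q(z))=P^z_{\psi,\psi'}$.

For $|k|\geq4/\epsilon$, the coefficient of $\chi(\xi-k)$ is $d_z(k)$. Each of the finitely many other coefficients is $O(e^{\vartheta|\Im z|})$ on $\Sigma$, by~\eqref{eq:def} and~\eqref{eq:step}. By~\eqref{eq:d}, the sum in~\eqref{eq:q} and all its $\xi$-derivatives are therefore $O(\brak{\xi}^{-N}e^{\vartheta|\Im z|})$ for every $N$. With Step~1, this proves~\eqref{eq:q1} and~\eqref{eq:q2} for $|\xi|\geq4/\epsilon$. On the remaining bounded sets, the $\beta$-th derivative of every term is $O(\brak{z}^{|\beta|}e^{\vartheta|\Im z|})$, which is all that is required.
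\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $(\psi,\psi')=(\phi-2\pi,\phi)$. Part (1) follows from Theorem~\ref{thm:symbol}. So does part (2), because $\sigma_{-w-j}(\xi;\lambda)$ is holomorphic off $\Sp\rho_w(\xi)$, which allows us to replace $|\xi|^w\gamma$ by $\gamma_\xi$ in~\eqref{eq:qj}. The group law is Lemma~\ref{lem:product}.

It remains to compute the integer powers. As $P$ has compact resolvent, it splits as $J\oplus P'$ on $\ran\Pi_0\dotplus\ker\Pi_0$, with $J$ nilpotent and $P'$ invertible~\cite[III.6]{Ka}. Near $0$ we thus have
\[
 R(\lambda)=\Big(-\sum_{j\geq1}\lambda^{-j}J^{j-1}\Big)\oplus\Big(\sum_{j\geq0}\lambda^j(P')^{-j-1}\Big).
\]
For $z=-m$ with $m\geq1$, the two edges in~\eqref{eq:def} cancel. Hence $P_\phi^{-m}$ is the coefficient of $\lambda^{m-1}$ in this Laurent series, namely $0\oplus(P')^{-m}=P^{-m}$. For $m\geq0$, \eqref{eq:step} then gives $P_\phi^m=P^{m+1}P^{-1}=(1-\Pi_0)P^m$.
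\end{proof}

\subsection{Behavior on vertical strips}
The estimates of Theorem~\ref{thm:symbol} are already uniform in $\Im z$. We only have to choose the sector.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose $\vartheta\in(\alpha_0,\alpha)$. Rotating the two edges within $\check\Theta(P)$ gives $P^z=P^z_{-\vartheta,\vartheta}$. On a vertical strip we have $\brak{z}^{|\beta|}e^{\vartheta|\Im z|}\leq Ce^{\alpha|\Im z|}$, and $|e^{\pm i\alpha z}|=e^{-\alpha|\Im z|}$ for $\pm\Im z>0$. So part (1) follows from Theorem~\ref{thm:symbol}.

The Sobolev bound in (2) follows from~\eqref{eq:q1} and Lemma~\ref{lem:matrix}(2). If $t<0$, write $P^z=(P^zD^{-wt})D^{wt}$, where $DU^k=\brak{k}U^k$. The first factor is $O(e^{\alpha|\Im z|})$ in $\sL(L_2)$. Counting lattice points shows that the second factor lies in $\sL_{n/(w|t|),\infty}$. This proves (2).

For (3), choose $\alpha>\alpha_0$ with $\alpha+\eta<\pi/2$. Stirling's formula gives $|\Gamma(z)|\leq Ce^{-(\alpha+\eta)|\Im z|}$ on $\Sigma$. Combine this with (2), applied to the smallest closed strip containing $-\Sigma$, and with the continuous inclusion $\sL_{p,\infty}\subseteq\sL_1$ for $p<1$.
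\end{proof}

\section{Logarithms of Elliptic \psidos}\label{sec:log}
The logarithm is obtained by differentiating~\eqref{eq:q}, with $(\psi,\psi')=(\phi-2\pi,\phi)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For $z=0$ the straight edges of $\gamma$ cancel. What remains is the boundary of an annulus that contains the spectrum of $T(x)$. Hence $a(0;x)=1$, and in particular $a_j(0;\omega)=0$ for $j\geq1$. It follows that
\[
 \partial_zf_z(\xi)\big|_{z=0}=w\log|\xi|+\dot a\big(|\xi|^{-1},\xi/|\xi|\big),\qquad
 \dot a(x)=\frac{i}{2\pi}\int_\gamma\log_\phi(\mu)\,g(x,\mu)\,d\mu .
\]
By Cauchy's inequality, the $z$-derivative of the sum in~\eqref{eq:q} decreases rapidly in $\xi$, together with all its $\xi$-derivatives. So $\log_\phi P-\frac w2\log\Delta$ has a symbol that agrees with $\dot a(|\xi|^{-1},\xi/|\xi|)$ for large $\xi$, up to a term of order $-\infty$.

The map $\dot a$ is smooth on $X$. As in Step~1 above, Taylor's formula shows that this symbol is classical of order $0$, with homogeneous components
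\[
 |\xi|^{-j}\,\frac{i}{2\pi}\int_\gamma\log_\phi(\mu)\,\sigma_{-w-j}\big(\xi/|\xi|;\mu\big)\,d\mu .
\]
For $j=0$ this is $\log_\phi\rho_w(\xi/|\xi|)$. For $j\geq1$, substituting $\lambda=|\xi|^w\mu$ gives the stated formula, because the extra term $-w|\xi|^{-j}\log|\xi|\;a_j(0;\xi/|\xi|)$ vanishes.
\end{proof}

\section{Sectorial Projections}\label{sec:sectorial}
The sectorial projection is the value at $z=0$ of the family $P^z_{\phi,\phi'}$, so it needs no further analysis.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Part (1) is the case $z=0$ of Theorem~\ref{thm:symbol} and Lemma~\ref{lem:product}.

If $S\subseteq\Theta(P)$, then the integrands in~\eqref{eq:qj} are holomorphic inside the contour. All the $q_j(0)$ vanish, and the projection is smoothing. Conversely, if it is smoothing, then its principal symbol vanishes. The Riesz projection of a non-empty part of the spectrum is never zero, so $S\cap\Sp\rho_w(\xi)=\emptyset$ for all $\xi\neq0$. This proves (2).

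For (3), put $Q(z)=P^z_{\phi-2\pi,\phi'-2\pi}$. Shifting the argument by $2\pi$ gives $P^z_{\phi,\phi'}=e^{2i\pi z}Q(z)$. In particular, $Q(0)=\Pi_{\phi,\phi'}(P)$, and Lemma~\ref{lem:product} gives $Q(z)=\Pi_{\phi,\phi'}(P)P_\phi^z$. Cutting the sectors along a common edge, we get
\[
 P_\phi^z=Q(z)+P^z_{\phi'-2\pi,\phi},\qquad P^z_{\phi'}=P^z_{\phi'-2\pi,\phi}+e^{2i\pi z}Q(z),
\]
where $P^z_{\phi'-2\pi,\phi}$ is taken to be $0$ if $\phi'=\phi+2\pi$. Subtracting gives $P_\phi^z-P_{\phi'}^z=(1-e^{2i\pi z})Q(z)$, which is the first formula. The second is its derivative at $z=0$.
\end{proof}

\begin{remark}
On closed manifolds, the formulas in Theorem~\ref{thm:D}(3) are due to Wodzicki~\cite{Wo}, Okikiolu~\cite{Ok} and Gaarde--Grubb~\cite{GG}. The difficulty in applying Seeley's method directly to sectorial projections is discussed in~\cite{BCLZ}, and Grubb~\cite{Gr} avoids it by using logarithms. Here Theorem~\ref{thm:symbol} treats all sectors and all exponents in the same way.
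\end{remark}

\begin{thebibliography}{99}

\bibitem{ALNV} B.~Ammann, R.~Lauter, V.~Nistor, A.~Vasy, \emph{Complex powers and non-compact manifolds}, Comm. Partial Differential Equations \textbf{29} (2004), 671--705.

\bibitem{Ba} S.~Baaj, \emph{Calcul pseudo-diff\'erentiel et produits crois\'es de $C^*$-alg\`ebres, I, II}, C. R. Acad. Sci. Paris S\'er. I \textbf{307} (1988), 581--586, 663--666.

\bibitem{BSS} O.~Bilyj, E.~Schrohe, J.~Seiler, \emph{$H_\infty$-calculus for hypoelliptic pseudodifferential operators}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1645--1656.

\bibitem{BCLZ} B.~Booss-Bavnbek, G.~Chen, M.~Lesch, C.~Zhu, \emph{Perturbation of sectorial projections of elliptic pseudo-differential operators}, J. Pseudo-Differ. Oper. Appl. \textbf{3} (2012), 49--79.

\bibitem{Br} L.~H.~Brandenburg, \emph{On identifying the maximal ideals in Banach algebras}, J. Math. Anal. Appl. \textbf{50} (1975), 489--510.

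\bibitem{Bu} B.~Bucicovschi, \emph{An extension of the work of V.~Guillemin on complex powers and zeta functions of elliptic pseudodifferential operators}, Proc. Amer. Math. Soc. \textbf{127} (1999), 3081--3090.

\bibitem{Co80} A.~Connes, \emph{$C^*$-alg\`ebres et g\'eom\'etrie diff\'erentielle}, C. R. Acad. Sci. Paris S\'er. A \textbf{290} (1980), 599--604.

\bibitem{Co81} A.~Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\R$}, Adv. Math. \textbf{39} (1981), 31--55.

\bibitem{GG} A.~Gaarde, G.~Grubb, \emph{Logarithms and sectorial projections for elliptic boundary problems}, Math. Scand. \textbf{103} (2008), 243--260.

\bibitem{GK} K.~Gr\"ochenig, A.~Klotz, \emph{Noncommutative approximation: inverse-closed subalgebras and off-diagonal decay of matrices}, Constr. Approx. \textbf{32} (2010), 429--466.

\bibitem{Gr} G.~Grubb, \emph{The sectorial projection defined from logarithms}, Math. Scand. \textbf{111} (2012), 118--126.

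\bibitem{Gu} V.~Guillemin, \emph{A new proof of Weyl's formula on the asymptotic distribution of eigenvalues}, Adv. Math. \textbf{55} (1985), 131--160.

\bibitem{HLP1} H.~Ha, G.~Lee, R.~Ponge, \emph{Pseudodifferential calculus on noncommutative tori, I. Oscillating integrals}, Internat. J. Math. \textbf{30} (2019), 1950033.

\bibitem{HLP2} H.~Ha, G.~Lee, R.~Ponge, \emph{Pseudodifferential calculus on noncommutative tori, II. Main properties}, Internat. J. Math. \textbf{30} (2019), 1950034.

\bibitem{Hi} P.~Hintz, \emph{Resolvents and complex powers of semiclassical cone operators}, arXiv:2010.01593.

\bibitem{Ho} L.~H\"ormander, \emph{Pseudo-differential operators}, Comm. Pure Appl. Math. \textbf{18} (1965), 501--517.

\bibitem{Ka} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{LP1} G.~Lee, R.~Ponge, \emph{Functional calculus for elliptic operators on noncommutative tori, I}, J. Pseudo-Differ. Oper. Appl. \textbf{11} (2020), 935--1004.

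\bibitem{LP2} G.~Lee, R.~Ponge, \emph{Functional calculus on noncommutative tori, II. Complex powers, logarithms, and sectorial projections}, arXiv:2607.17516.

\bibitem{MXZ} E.~McDonald, X.~Xiong, X.~Zhang, \emph{Weyl's laws and Connes' trace theorem for operator-valued pseudo-differential operators}, arXiv:2605.19239.

\bibitem{Me} R.~B.~Melrose, \emph{Geometric scattering theory}, Cambridge University Press, 1995.

\bibitem{Ok} K.~Okikiolu, \emph{The Campbell--Hausdorff theorem for elliptic operators and a related trace formula}, Duke Math. J. \textbf{79} (1995), 687--722.

\bibitem{Po} R.~Ponge, \emph{Spectral asymmetry, zeta functions, and the noncommutative residue}, Internat. J. Math. \textbf{17} (2006), 1065--1090.

\bibitem{Se} R.~T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967, 288--307.

\bibitem{Sh} M.~A.~Shubin, \emph{Pseudodifferential operators and spectral theory}, 2nd ed., Springer, 2001.

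\bibitem{SZ} F.~Sukochev, D.~Zanin, \emph{Local invariants of non-commutative tori}, arXiv:1910.00758.

\bibitem{Va} A.~Vasy, \emph{On the relationship between the semiclassical and standard pseudodifferential algebras}, arXiv:2508.20081.

\bibitem{Wo} M.~Wodzicki, \emph{Spectral asymmetry and zeta functions}, Invent. Math. \textbf{66} (1982), 115--135.

\end{thebibliography}

\end{document}
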